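\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that dense graphs have many\\ bounded-degree spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denote by $c_k(G)$ the number of spanning trees of a graph $G$ in which no degree exceeds $k$. Yuster proved that for fixed $k\ge 3$, a connected $r$-regular graph on $n$ vertices with $r\ge n/(k+1)$ has
$$
c_k(G)^{1/n}\ge (1-o_n(1))\,r\cdot z_k
$$
for explicit constants $z_k$ tending to $1$. We give a short elementary proof that treats all $k\ge3$ at once and yields the larger constant $e^{-2/(k-1)!}$. The multi-stage nibble of the original proof is replaced by one induction on bipartite graphs. The same argument gives Yuster's two theorems on irregular graphs.
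\end{abstract}

\section{Introduction}

Write $c_k(G)$ for the number of spanning trees of $G$ whose maximum degree is at most $k$, and $d(G)$ for the product of the degrees of $G$. The total number of spanning trees is at most $d(G)$. Alon \cite{alon} showed that for connected regular graphs of large degree this bound is nearly attained after taking $n$-th roots, and Kostochka \cite{kostochka} extended this to graphs of large minimum degree. At the other end, $c_2(G)$ counts Hamilton paths. Sharp exponential lower bounds for Dirac graphs were obtained by Cuckler and Kahn \cite{CK}, and Ferber, Krivelevich and Sudakov \cite{FKS} gave a proof through permanents in the nearly regular case. More recent work counts the spanning trees of a regular graph up to isomorphism \cite{beke}, or bounds from above the number of copies of a given one \cite{BBKW}.

The range $k\ge3$ was studied by Yuster \cite{yuster}. His main theorem states that a connected $r$-regular graph on $n$ vertices with $r\ge n/(k+1)$ has $c_k(G)^{1/n}\ge(1-o_n(1))\,r\cdot z_k$. Here $z_3=0.0494$, $z_4=0.1527$, and for $k\ge5$,
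$$
z_k=\bigl(1-(k+1)(f_k+g_k)\bigr)^{g_k}(1-g_k)^{1-g_k}g_k^{\,g_k},
\qquad
f_k=1-\frac1e\sum_{i=0}^{k-3}\frac1{i!},\qquad g_k=\frac{2}{e(k-1)!}\;.
$$
He also showed that $c_k(G)$ can vanish when $r=\lfloor n/(k+1)\rfloor-2$. We give a simpler proof of his theorem, in the following form.

\begin{theorem}\label{t:regular}
Fix $k\ge3$. If $G$ is a connected $r$-regular graph on $n$ vertices and $r\ge n/(k+1)$, then
$$
c_k(G)^{1/n}\ge(1-o_n(1))\,r\cdot e^{-2/(k-1)!}\;.
$$
\end{theorem}

This constant exceeds $z_k$ for every $k\ge3$. For $k=3,4$ see Table \ref{table:1}. For $k\ge5$ we have $g_k\le 1/(12e)<e^{-e}$, so $z_k\le g_k^{\,g_k}<e^{-eg_k}=e^{-2/(k-1)!}$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$k$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
$z_k$ & $0.0494$ & $0.1527$ & $0.8431$ & $0.9622$ & $0.9919$ & $0.9985$\\
\hline
$e^{-2/(k-1)!}$ & $0.3678$ & $0.7165$ & $0.9200$ & $0.9834$ & $0.9972$ & $0.9996$\\
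\hline
\end{tabular}
\caption{The two constants, truncated to four decimal places.}
\label{table:1}
\end{table}

The paper \cite{yuster} also has two theorems on irregular graphs, with the constant
$z_k^*=(1-\frac1{7k})^{1-\frac1{7k}}(\frac1{9k})^{\frac1{7k}}$.
Since $z_k^*<e^{-1/(7k)}\le\exp(-k^{-3/2})$ for $k\ge49$, the next statement contains both.

\begin{theorem}\label{t:irregular}
Fix a sufficiently large $k$ and put $\varepsilon=\sqrt{\ln k/k}$. Let $G$ be a connected graph on $n$ vertices with minimum degree $\delta$ and maximum degree $\Delta$. Suppose that either $\delta\ge n/(k+1)$ and $\Delta\le(1-3\varepsilon)n$, or $\delta\ge(1+3\varepsilon)n/k$. Then
$$
c_k(G)^{1/n}\ge(1-o_n(1))\,d(G)^{1/n}\exp(-k^{-3/2})\;.
$$
\end{theorem}

Both theorems are cases of one bound. Let $(h)_\ell=h(h-1)\cdots(h-\ell+1)$.

\begin{theorem}\label{t:general}
Fix integers $k\ge3$ and $1\le\ell\le k-2$. Let $G$ be a connected graph on $n$ vertices with minimum degree $\delta\ge n/(k+1)$ and maximum degree $\Delta$. If $\theta=(\Delta/\delta)^\ell/(k-2)_\ell$ is at most $1$, then
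$$
c_k(G)\ge d(G)\exp\left(-\frac{2\theta n}{\ell+1}-O(n^{2/3}\ln n)\right).
$$
\end{theorem}

Theorem \ref{t:regular} is the case $\Delta=\delta=r$ and $\ell=k-2$, where $\theta=1/(k-2)!$.

We keep the outline of \cite{yuster}. Many forests with few components are obtained by letting vertices choose out-neighbors, as in \cite{alon}, and each forest is then turned into a tree by changing few edges. The difference lies in how the forests are counted. In \cite{yuster} they are assembled from $2$, $5$ or $20$ independent random orientations, depending on $k$, and several statistics are tracked by martingales. We work directly with the uniform distribution on the choices that respect the in-degree bound. Lemma \ref{l:full} shows that a given vertex is unlikely to reach that bound, and this one estimate controls both the number of choices and the number of components. For $k=3$, the recursion behind the lemma is the classical one for matchings of Heilmann and Lieb \cite{HL} and Godsil \cite{godsil}, which Kahn and Kim \cite{KK} applied to regular graphs. Bounding ratios of consecutive counts by induction is also the idea of Rosenfeld's method \cite{rosenfeld,WW}, particularly in the form used by Pirot and Hurley \cite{PH}.

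The second step is shorter as well. We first join the components arbitrarily and then lower the large degrees by edge exchanges, in the manner of F\"urer and Raghavachari \cite{FR}. This removes the four-case analysis of \cite[Lemma 2.1]{yuster}, from which we retain the idea of finding $2k-1$ disjoint subtrees around two vertices of large degree.

Section \ref{sec:repair} deals with the edge exchanges and Section \ref{sec:assign} with the counting lemma. Theorem \ref{t:general} is proved in Section \ref{sec:main}, and Theorem \ref{t:irregular} is deduced from it in Section \ref{sec:irregular}. We take $n$ to be large in terms of $k$, and implicit constants depend only on $k$. The degree of $v$ in $G$ is $d(v)$. Our only outside tool is Hoeffding's inequality \cite{hoeffding}: if $W$ is a fixed subset of an $n$-set and $X$ is a uniformly random $i$-subset, then $\Pr[\,|X\cap W|\ge i|W|/n+y\,]\le e^{-2y^2/n}$ for all $y>0$.

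\section{Turning a forest into a bounded-degree tree}\label{sec:repair}

\begin{lemma}\label{l:repair}
Let $k\ge3$, and let $G$ be a connected graph on $n$ vertices with minimum degree $\delta\ge n/(k+1)$. Let $F$ be a spanning forest of $G$ with maximum degree at most $k-1$ and at most $m$ components, where $m\le n/(70k)$. Then $G$ has a spanning tree of maximum degree at most $k$ with at most $5m$ edges outside $F$.
\end{lemma}

\begin{proof}
Add fewer than $m$ edges of $G$ to $F$ to get a spanning tree $T$. Its \emph{excess} $\sum_v\max\{0,\deg_T(v)-k\}$ is at most $2m$. We show that a positive excess can be lowered by exchanging at most two edges. At most $4m$ exchanges are then made in total. Hence at all times the tree has at most $5m$ edges outside $F$, and so at most $10m$ vertices of degree $k$ or more.

A \emph{branch} at a vertex $x$ is a component of $T-x$. Every branch contains a leaf of $T$. Suppose that $\deg_T(x)>k$, that $L$ is a branch at $x$, and that a leaf $u\in L$ of $T$ is adjacent in $G$ to some $w\notin L\cup\{x\}$. To \emph{move $L$ to $w$}, delete the edge of $T$ between $x$ and $L$, and add $uw$. The result is a spanning tree. The degree of $x$ drops by one, that of $w$ rises by one, that of $u$ is at most $2$, and no other degree rises. So the excess does not increase, and it decreases if $\deg_T(w)<k$.

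Now take $x$ with $\deg_T(x)>k$, and let $L$ be a smallest branch at $x$. Then $|L|\le(n-1)/(k+1)<\delta$, so a leaf in $L$ has at least $\delta-(|L|-1)\ge2$ neighbors in $G$ outside $L$. Move $L$ to such a neighbor $w\ne x$, and call the new tree $T'$. If $\deg_T(w)<k$ we are done, so assume otherwise.

In $T'$ there are at least $k$ branches at $w$ that avoid $x$, and at least $k-1$ branches at $x$ that avoid $w$. These branches are pairwise disjoint. Those at $x$ were also branches at $x$ in $T$, so they are no smaller than $L$, which is now a branch at $w$. Therefore a smallest branch $L'$ at $w$ in $T'$ has $|L'|\le n/(2k-1)$. A leaf in $L'$ thus has more than
$$
\frac n{k+1}-\frac n{2k-1}\ge\frac n{7k}\ge10m
$$
neighbors in $G$ outside $L'$. One of them has degree less than $k$ in $T'$. As $\deg_{T'}(w)>k$, we may move $L'$ from $w$ to that neighbor, and this lowers the excess.
\end{proof}

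\section{Choosing out-neighbors under an in-degree bound}\label{sec:assign}

Fix integers $h\ge\ell\ge1$ and a set $I$ of $h$ extra symbols. Let $H$ be a bipartite graph with parts $A$ and $B$. An \emph{assignment} of $H$ is a map $\varphi:A\to B\cup I$ such that $\varphi(v)\in N(v)\cup I$ for all $v\in A$, and $|\varphi^{-1}(w)|\le h$ for all $w\in B$. The symbols of $I$ may be used any number of times. We call $v\in A$ \emph{idle} if $\varphi(v)\in I$, and we call $w\in B$ \emph{full} if $|\varphi^{-1}(w)|=h$.

Let $Z(H)$ be the number of assignments, and let $\pi_H(w)$ be the probability that $w$ is full in a uniformly random assignment. Since all vertices may be idle, $Z(H)\ge1$ and $\pi_H(w)<1$. An assignment of $H-v$ is extended to $v\in A$ by choosing a symbol of $I$ or a neighbor that is not full. Hence
\begin{equation}\label{e:ratio}
\frac{Z(H)}{Z(H-v)}=h+\sum_{w\in N(v)}\bigl(1-\pi_{H-v}(w)\bigr)\;.
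\end{equation}

\begin{lemma}\label{l:full}
Let $a\ge1$ be an integer and let $b>0$. If all degrees in $A$ are at least $a$ and all degrees in $B$ are at most $b$, then $\pi_H(w)\le(b/a)^\ell/(h)_\ell$ for every $w\in B$.
\end{lemma}

\begin{proof}
We use induction on $a$. Put $t=b/a$ and $p=\pi_H(w)$, and suppose that $p>t^\ell/(h)_\ell$. We first claim that for all $U\subseteq A$ and $u\in A\setminus U$,
\begin{equation}\label{e:claim}
\frac{Z(H-w-U)}{Z(H-w-U-u)}\ge a(1-p)\;.
\end{equation}
If $a\le h$ this is immediate from \eqref{e:ratio}. Otherwise, let $p'$ be the largest probability that a vertex is full in $H-w-U-u$. In that graph the remaining vertices of $A$ have degree at least $a-1$, so Bernoulli's inequality and the induction hypothesis give
$$
p'\left(1-\frac ha\right)\le p'\left(\frac{a-1}a\right)^\ell\le\frac{t^\ell}{(h)_\ell}<p\;.
$$
Now $u$ has at least $a-1\ge a-h$ neighbors other than $w$. By \eqref{e:ratio}, the ratio in \eqref{e:claim} is at least $h+(a-h)(1-p')=a-(a-h)p'\ge a(1-p)$, as claimed.

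For $0\le j\le h$, let $p_j$ be the probability that $|\varphi^{-1}(w)|=j$ in a uniformly random assignment of $H$. Thus $p_h=p$, and $p_jZ(H)$ is the sum of $Z(H-w-U)$ over the $j$-subsets $U$ of $N(w)$. For $1\le j\le h$, \eqref{e:claim} yields
$$
j\,p_j=\frac1{Z(H)}\sum_{\substack{U\subseteq N(w)\\ |U|=j-1}}\ \sum_{u\in N(w)\setminus U}Z(H-w-U-u)\le\frac t{1-p}\,p_{j-1}\;.
$$
Iterating from $j=h$ downwards, we get $p_{h-i}\ge\gamma_i\,p(1-p)^i$ for $0\le i\le\ell$, where $\gamma_i=(h)_i/t^i$. We have $\gamma_0=1$ and $\gamma_\ell>1/p>1$, and the ratios $\gamma_{i+1}/\gamma_i=(h-i)/t$ decrease. So $\gamma_i\ge1$ for all $0\le i\le\ell$, and
$$
1\ge\sum_{i=0}^{\ell}p_{h-i}>\sum_{i=0}^{\ell-1}p(1-p)^i+(1-p)^\ell=1\;,
$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:general}}\label{sec:main}

Let $G$, $\ell$ and $\theta$ be as in the theorem, and put $h=k-2$, $s=\lceil n^{2/3}\rceil$ and $M=n-2s$. Order the vertices as $v_1,\ldots,v_n$ so that, for every $i$, each vertex has at most $\Delta(i+s)/n$ neighbors in $A_i=\{v_1,\ldots,v_i\}$. Such an order exists: as $\Delta s/n\ge s/(k+1)$, Hoeffding's inequality shows that a random order fails with probability at most $n^2\exp(-2n^{1/3}/(k+1)^2)<1$.

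Let $H_i$ be the bipartite graph whose parts are $A_i$ and a disjoint copy of $V(G)$, with adjacency taken from $G$. For $i\le M$ and $v\in A_i$, apply Lemma \ref{l:full} to $H_i-v$ with $a=\delta$ and $b=\Delta(i+s)/n$. By \eqref{e:ratio},
\begin{equation}\label{e:step}
\frac{Z(H_i)}{Z(H_i-v)}\ge d(v)\left(1-\theta\left(\frac{i+s}n\right)^\ell\right).
\end{equation}
We draw two consequences from this inequality. The first is that there are many assignments.

\begin{lemma}\label{l:many}
$Z(H_M)\ge d(G)\,n^{-2s}e^{-2\theta n/(\ell+1)}$.
\end{lemma}

\begin{proof}
We have $Z(H_0)=1$ and $H_i-v_i=H_{i-1}$. Multiplying \eqref{e:step} over $i=1,\ldots,M$ with $v=v_i$ gives
$Z(H_M)\ge d(G)\,n^{-2s}\prod_{j=1}^{n-1}(1-\theta(j/n)^\ell)$.
Since $\theta\le1$, and $q\ell+1\ge(q+1)(\ell+1)/2$ for $q\ge1$,
$$
-\sum_{j=1}^{n-1}\ln\bigl(1-\theta(j/n)^\ell\bigr)
=\sum_{q\ge1}\frac{\theta^q}q\sum_{j=1}^{n-1}(j/n)^{q\ell}
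\le\sum_{q\ge1}\frac{\theta n}{q(q\ell+1)}
\le\frac{2\theta n}{\ell+1}\sum_{q\ge1}\frac1{q(q+1)}\;.
$$
The last sum equals $1$.
\end{proof}

An assignment $\varphi$ of $H_M$ defines a digraph on $V(G)$, with an arc from $v$ to $\varphi(v)$ for each $v\in A_M$ that is not idle. Its out-degrees are at most $1$ and its in-degrees are at most $k-2$. Each of its (weak) components either is a tree directed towards a sink, or contains exactly one directed cycle, possibly of length $2$.

\begin{lemma}\label{l:few}
For at least half of the assignments of $H_M$, the digraph has $O(n^{2/3})$ components.
\end{lemma}

\begin{proof}
Call $v\in A_M$ \emph{bad} if it is idle or lies on the cycle of a component with at most $n^{1/3}$ vertices. Fix an assignment of $H_M-v$, and let $C$ be the component of $v$ in its digraph. An extension $\varphi$ makes $v$ bad only if $\varphi(v)\in I$, or $\varphi(v)\in C$ and $|C|\le n^{1/3}$. So at most $h+n^{1/3}$ extensions do so. By \eqref{e:step}, $Z(H_M)/Z(H_M-v)\ge\delta s/n\ge s/(k+1)$. Hence, in a uniformly random assignment, $v$ is bad with probability at most $(h+n^{1/3})(k+1)/s=O(n^{-1/3})$. By Markov's inequality, at least half of the assignments have $O(n^{2/3})$ bad vertices.

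At most $n^{2/3}$ components have more than $n^{1/3}$ vertices, and at most $2s$ contain a vertex outside $A_M$. Every other component contains a bad vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
By Lemma \ref{l:few}, there is an integer $m=O(n^{2/3})$ such that at least $Z(H_M)/2$ assignments have at most $m$ components. For each such $\varphi$, delete one arc from every cycle. Each component becomes a tree directed towards a root, and the underlying forest $F$ has maximum degree at most $k-1$. Lemma \ref{l:repair} gives a spanning tree $T$ of maximum degree at most $k$ with at most $5m$ edges outside $F$. As $|E(F)|\le|E(T)|$, the two differ in at most $10m$ edges.

Given $T$, we recover $\varphi$ by listing these edges, the at most $m$ roots of $F$, and the values of $\varphi$ at those roots that lie in $A_M$. Indeed, every other vertex is mapped to its neighbor in $F$ in the direction of its root. So each $T$ arises from $n^{O(m)}$ assignments, and Lemma \ref{l:many} gives
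\[
c_k(G)\ge Z(H_M)\,n^{-O(m)}\ge d(G)\exp\left(-\frac{2\theta n}{\ell+1}-O(n^{2/3}\ln n)\right).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:irregular}}\label{sec:irregular}

Under either hypothesis, $\delta\ge n/(k+1)$ and
$$
\frac\Delta\delta\le\max\left\{(k+1)(1-3\varepsilon),\ \frac k{1+3\varepsilon}\right\}=k\bigl(1-(3-o_k(1))\varepsilon\bigr)\;.
$$
Take $\ell=\lceil\varepsilon k\rceil$. Every factor of $(k-2)_\ell$ is at least $k(1-\varepsilon)-2$. For large $k$, the ratio of $\Delta/\delta$ to each factor is therefore at most $1-\varepsilon$, and so
$\theta\le(1-\varepsilon)^\ell\le e^{-\varepsilon^2k}=1/k$.
Thus $2\theta/(\ell+1)\le2/(k\sqrt{k\ln k})\le k^{-3/2}$ for large $k$, and Theorem \ref{t:general} gives the result. \qed

\end{document}
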